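# Maximal regularity from positivity: degenerate elliptic operators with general boundary conditions and variable indicial roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider second-order elliptic operators that degenerate like a power of the distance to the boundary, with critical drift and potential. On an arbitrary open set, we prove that a realization generating a positive semigroup is analytic and has a bounded $H^\infty$-calculus, hence maximal regularity, as soon as it does not trap mass at the boundary. Under a natural condition on the drift, Markovian boundary conditions never trap mass. We then treat the Dirichlet and oblique derivative problems on $C^1$ domains when the indicial roots vary along the boundary. For the Dirichlet problem the range of weights is optimal up to endpoints.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subsetneq\mathbb R^n$ be open and nonempty, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $\rho\in C^\infty(\Omega)$ be a regularized distance: $\rho\asymp d$ and $|D^k\rho|\le C_k\rho^{1-k}$. For $\alpha\in\mathbb R$ put
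$$\mathcal L=\rho^\alpha\operatorname{Tr}(AD^2)+\rho^{\alpha-1}v\cdot\nabla-\rho^{\alpha-2}b,\qquad V=\rho^{2-\alpha},\qquad P=V\mathcal L .$$
The coefficients $A,v,b$ are real, bounded and measurable. The matrix $A$ is symmetric and uniformly elliptic, and for some modulus of continuity $\varpi$,
$$|A(z)-A(z')|\le\varpi\big(|z-z'|/d(z)\big)\quad\text{when } |z-z'|\le d(z)/2 .$$
For $1<p<\infty$ and $m\in\mathbb R$ write
$$X=L^p_m=L^p(\Omega,\rho^m dz),\qquad \mu=\frac{m+1}p,\qquad \gamma=A\nabla\rho\cdot\nabla\rho,\qquad c=v\cdot\nabla\rho .$$
The *indicial roots* $s_1,s_2$ are the roots of $I(s)=\gamma s(s+1)-cs-b$.

A *realization* of $\mathcal L$ is a closed operator $B$ in $X$ with $C_c^\infty(\Omega)\subset D(B)\subset W^{2,p}_{\rm loc}(\Omega)$ and $Bu=\mathcal Lu$. Nothing is assumed about the form of its boundary condition.

We call $B$ *regular* if, for some $\lambda_0$, the operator $\lambda_0-B$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. A regular $B$ generates an analytic semigroup. By the Dore–Venni theorem [4] it has maximal regularity:
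$$\|u'\|_{L^q(0,T;X)}+\|Bu\|_{L^q(0,T;X)}\le C\|u'-Bu\|_{L^q(0,T;X)}\qquad(u(0)=0,\ 1<q<\infty).$$

### 1.2 Previous results

For constant coefficients on the half-space and $\alpha<2$, Negro [16], building on Metafune–Negro–Spina [15], proved analyticity and maximal regularity in two cases:

- under Dirichlet conditions, if $s_1+\alpha^-<\mu<s_2+2-\alpha$;
- under oblique derivative conditions with $b=0$, if $\alpha^-<\mu<c/\gamma+1-\alpha$, excluding a purely tangential drift ($c=0$, $v\ne0$).

The stated aim of both papers is a theory for variable coefficients in domains. An obstacle is that the domain of the model operator changes with $s_1$ and with the direction of $v$. Freezing coefficients in the graph norm therefore does not work in the full range.

Dong–Phan [1], Dong–Phan–Tran [2] and Dong–Ryu [3] allow rough, time-dependent coefficients. Their indicial roots are constant up to a small perturbation, except when $\alpha=2$ and the spectral parameter is large, where the roots play no role. Variable roots have been handled in special settings, notably $\alpha=1$, $b=0$ [8, 9], and in the $L^2$ theory of smooth wedge operators [14].

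For general boundary conditions, even for the Laplacian, the standard criteria for regularity require one of the following:

- a Lopatinskii–Shapiro condition [5];
- kernel bounds together with an $L^2$ calculus [6];
- a positive contraction semigroup that is already known to be analytic [13].

Markovian boundary conditions, such as the Ventcel' conditions studied in [17], need not come with an elliptic symbol or a sectorial form.

### 1.3 New results

**Theorem 1.** *Let $\Omega$ and $\alpha$ be arbitrary. Let $B$ be a realization such that $T_t=t(t-B)^{-1}$ exists, is positive, and satisfies $\|T_t\|\le M$ for all large real $t$. The following are equivalent.*

*(a) (No trapping.) For some $\varepsilon>0$,*
$$\limsup_{t\to\infty}\big\|1_{\{tV<\varepsilon\}}\,T_t\,1_{\{tV<\varepsilon\}}\big\|<1 .$$

*(b) $B$ is regular, and for some $\delta\in(0,1)$ the Hardy inequality $\|V^{-\delta}u\|\le C\|u\|^{1-\delta}\|u\|_{D(B)}^{\delta}$ holds on $D(B)$.*

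The hypothesis on $T_t$ holds whenever $B$ generates a positive $C_0$-semigroup. Neither contractivity nor analyticity is assumed.

A *Markovian resolvent* for $\mathcal L$ is a family $R(t)$, $t\ge t_0$, of positive operators on $L^\infty(\Omega)$ with these properties:

- it satisfies the resolvent identity, preserves bounded monotone limits, and $tR(t)1\le1$;
- for $f\in L^\infty$, $R(t)f$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $(t-\mathcal L)R(t)f=f$;
- $R(t)(t-\mathcal L)\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$.

Every realization generating a sub-Markovian $C_0$-semigroup yields one by monotone extension. The underlying process may be killed, reflected obliquely, or made to drift, diffuse or jump along the boundary. It may not spend positive time there or jump into the interior.

**Theorem 2 (Markovian boundary conditions).** *Let $\alpha<2$ and $b\ge0$. Suppose that for some $\sigma\in(0,2-\alpha)$ and $c_0,r_0>0$,*
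$$P\rho^\sigma\ge c_0\rho^\sigma\quad\text{on }\{\rho<r_0\}.\tag{1.1}$$
*Let $R(t)$ be any Markovian resolvent for $\mathcal L$.*

*(i) It extends to a sector $|\arg(\lambda-\lambda_0)|\le\vartheta$ with $\vartheta>\pi/2$, on which $\|\lambda R(\lambda)\|_{L^\infty\to L^\infty}\le C$.*

*(ii) If $tR(t)$ is uniformly bounded on $L^q_m$ for large $t$, for some $q\in[1,\infty)$, then it defines a regular realization in $L^p_m$ for every $p\in(q,\infty)$.*

On a bounded $C^1$ domain we always take $\rho\in C^1(\overline\Omega)$ with $\nabla\rho\neq0$ on $\partial\Omega$ and $\rho D^2\rho\to0$ at $\partial\Omega$. Whitney's extension theorem provides such a function. On these domains, and on the half-space, (1.1) holds if $b=0$ and $\liminf_{\rho\to0}c/\gamma>\alpha-1$. In particular Theorem 2 applies to the Laplacian.

In the next two theorems, $\Omega$ is a bounded connected $C^1$ domain, $\alpha<2$, and $A,v,b\in C(\overline\Omega)$.

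**Theorem 3 (Dirichlet problem).** *Suppose that $s_1(z)<s_2(z)$ are real at each $z\in\partial\Omega$, and that*
$$\max_{\partial\Omega}s_1<\mu<\min_{\partial\Omega}s_2+2-\alpha.\tag{1.2}$$
*Choose $\theta\in C^\infty(\overline\Omega)$ with $\mu-2+\alpha\le\theta<\mu$ on $\overline\Omega$ and $s_1<\theta<s_2$ on $\partial\Omega$. Put*
$$Y=\{u\in W^{2,p}_{\rm loc}:\rho^{\theta+k}D^ku\in L^p(dz/\rho),\ k=0,1,2\}.$$
*Then $\mathcal L$ with domain $\{u\in Y:\mathcal Lu\in X\}$ is regular, generates a positive semigroup, and does not depend on $\theta$.*

*If $\mu<\max s_1$ or $\mu>\min s_2+2-\alpha$, then no realization in $X$ has a positive resolvent for all large $t$.*

The intervals $(s_1(z),s_2(z))$ need not have a common point. If also $\mu>\max s_1+2-\alpha$, one may take $\theta=\mu-2+\alpha$, and then every term of $\mathcal Lu$ belongs to $X$.

**Theorem 4 (oblique derivative problem).** *Let $b=0$ and $\kappa:=\min_{\partial\Omega}c/\gamma>-1$. Suppose that near $\partial\Omega$ we have $v=c\,\xi$ and $\xi\cdot\nabla\rho=1$, for a vector field $\xi\in C(\overline\Omega)$.*

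- *If $\kappa>0$, this is automatic, and we set $\beta=0$.*
- *If $\kappa\le0$, assume $\xi\in C^{\beta'}(\overline\Omega)$ and $|D^2\rho|\le C\rho^{\beta'-1}$ for some $\beta'\in(-\kappa,1)$, and fix $\beta\in(-\kappa,\beta')$.*

*Let $0<\mu<\kappa+1-\alpha$. Choose $\mu_1\in[\mu,\mu+2-\alpha)$ in the interval*
$$\mathcal I=\big(\max(0,1-\alpha-\beta),\ \kappa+1-\alpha\big).$$
*Put $X_1=L^p_{p\mu_1-1}$ and*
$$\mathcal W=\{u\in W^{2,p}_{\rm loc}: u,\ \rho^\alpha D^2u,\ \rho^{\alpha-1}\xi\cdot\nabla u\in X_1\}.$$
*Then $\mathcal L$ with domain $\{u\in\mathcal W:\mathcal Lu\in X\}$ is regular in $X$ and generates a positive semigroup.*

Here $c$ may vanish and change sign. The extra condition on $\rho$ can be met on any $C^{1,\beta'}$ domain.

Section 7 treats the tangential drift excluded in [16] and shows that condition (a) cannot be dropped. We do not treat the endpoints of (1.2), double indicial roots, or time-dependent coefficients.

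The proofs use several classical ideas: Whitney localization as in Krylov's weighted theory, Widman's hole filling, Kato's inequality, Perron–Frobenius averaging and the ground state transform. Transferring a functional calculus by comparing resolvents is in the spirit of [12].

## 2. Interior estimates

We write $\|\cdot\|$ for the norm of $X$ and $\|u\|_U=\|1_Uu\|$. Functions are identified with multiplication operators. Given a spectral parameter $\lambda$, put
$$\omega=|\lambda|V .$$

Cover $\Omega$ by balls $U_j=B(z_j,r_j)$, $r_j=d(z_j)/40$, such that the balls $8U_j$ have bounded overlap. Take $\phi_j\in C_c^\infty(2U_j)$ with $\sum\phi_j^2=1$ and $|D^k\phi_j|\le C_kr_j^{-k}$. A weight $W>0$ is *admissible* if $\sup_{8U_j}W\le C_W\inf_{8U_j}W$ for all $j$. Constants below depend on $W$ only through $C_W$.

In the variable $\zeta=(z-z_j)/r_j$, $|\zeta|<8$, we have
$$\mathcal L=k_j\big(\operatorname{Tr}(A_jD^2)+v_j\cdot\nabla-b_j\big),\qquad k_j=r_j^{\alpha-2}\asymp 1/V.$$
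These coefficients are uniformly bounded, and the $A_j$ are uniformly elliptic and equicontinuous.

Place the $A_j$ in disjoint translates of $\{|\zeta|<8\}$, and join them to the identity matrix with a fixed cutoff equal to 1 on $\{|\zeta|\le4\}$. This gives a single bounded, uniformly continuous, uniformly elliptic matrix $A_*$ on $\mathbb R^n$. By Duong–Simonett [7], for large $\Lambda$ the operator $H=\Lambda-\operatorname{Tr}(A_*D^2)$ with domain $W^{2,p}(\mathbb R^n)$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/4$ on $L^p(\mathbb R^n)$. In particular, for $|\arg\lambda|\le3\pi/4$,
$$(1+|\lambda|)\|u\|_p+(1+|\lambda|)^{1/2}\|\nabla u\|_p+\|D^2u\|_p\le C\|(\lambda+H)u\|_p .\tag{2.1}$$

Localize (2.1) in the usual way, with nested cutoffs and interpolation, and sum over $j$. For admissible $W$ and $u\in W^{2,p}_{\rm loc}$ this gives
$$\|W(1+\omega)u\|+\|W\rho\nabla u\|+\|W\rho^2D^2u\|\le C\big(\|WV(\lambda-\mathcal L)u\|+\|Wu\|\big).\tag{2.2}$$

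Let $H_j$ be $k_jH$, transported by the affine map that sends the $j$-th translate back to $8U_j$. On $4U_j$ the operator $H_j+\mathcal L$ has first order. Define $Q$ and $K$ by
$$Q(\lambda)=\sum_j\phi_j(\lambda+H_j)^{-1}\phi_j,\qquad(\lambda-\mathcal L)Q(\lambda)=1+K(\lambda).$$
With $u_j=(\lambda+H_j)^{-1}\phi_jf$ we have $|Kf|\le C\sum_jk_j1_{2U_j}(|u_j|+r_j|\nabla u_j|)$. Hence (2.1) gives
$$\|W(1+\omega^{-1})\lambda Qf\|+\|W(1+\omega)^{1/2}Kf\|\le C\|Wf\|.\tag{2.3}$$

**Lemma 5.** *Let $B$ be a realization and $|\arg\lambda|\le3\pi/4$. Suppose that $R=(\lambda-B)^{-1}$ exists and $\|\lambda R\|\le M$. Then $R=Q-RK$, and $E=\lambda(R-Q)$ satisfies*
$$\|(1+\omega)^{1/2}E\|+\|E(1+\omega)^{1/2}\|\le C(M).\tag{2.4}$$

*Proof.* Since $B$ is closed, compactly supported $W^{2,p}$ functions belong to $D(B)$. Thus $Qf=R(f+Kf)$ for compactly supported $f$, and by density for all $f$. So $E=-\lambda RK$, and the second bound follows from (2.3) with $W=(1+\omega)^{-1/2}$. For the first bound, apply (2.2) with the same $W$ to $u=Ef$, which solves $(\lambda-\mathcal L)u=-\lambda Kf$. ∎

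## 3. Proof of Theorem 1

If (b) holds, apply the Hardy inequality to $u=T_tf$. This gives $\|(tV)^{-\delta}T_t\|\le C$, and (a) follows.

Now assume (a). Write $R(\lambda)=(\lambda-B)^{-1}$. There are $\varepsilon_0>0$, $a<1$ and $t_0\ge1$ such that, for $t\ge t_0$, the hypotheses on $T_t$ hold and
$$\|J_tT_tJ_t\|\le a,\qquad J_t=1_{\{tV<\varepsilon_0\}} .$$

### Step 1. No trapping improves to power decay

We show that for some $\delta\in(0,1/2)$,
$$\|(tV)^{-\delta}T_t\|+\|T_t(tV)^{-\delta}\|\le C\qquad(t\ge t_0).\tag{3.1}$$
By (2.3) and (2.4),
$$\|J_tT_t(1+tV)^{1/2}\|+\|(1+tV)^{1/2}T_tJ_t\|\le C.\tag{3.2}$$

Let $t\ge s\ge t_0$, $\|f\|=1$ and $u=T_sf$. The resolvent identity gives $u-T_tu=sR(t)(1-T_s)f$, which has norm at most $Cs/t$. Splitting $T_tu=T_tJ_tu+T_t(1-J_t)u$, we get
$$(1-a)\|J_tu\|\le Cs/t+C\|(1+tV)^{-1/2}(1-J_t)u\|.$$
Put $\tau=\varepsilon_0/(sV)$, $x=t/s$ and $d\nu=|u|^p\rho^mdz$. Then $J_t=1_{\{\tau>x\}}$. Raising to the power $p$ and weakening exponents gives
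$$\nu\{\tau>x\}\le Cx^{-1/2}+C\int_{\{\tau\le x\}}(\tau/x)^{1/2}d\nu\qquad(x\ge1).$$
Multiply by $x^{\eta-1}$, where $0<\eta\le1/4$, and integrate over $1<x<N$. With $S_N=\int\min(\tau,N)^\eta d\nu$, we obtain
$$\eta^{-1}(S_N-M^p)\le C+CS_N,$$
where $C$ is independent of $\eta$, $N$ and $s$. Fix $\eta$ small and let $N\to\infty$. Then $\int\tau^\eta d\nu\le C$, which is the first bound in (3.1).

The argument used only the resolvent identity, the bounds on $T_t$ and $J_tT_tJ_t$, and the first term of (3.2). By the second term of (3.2), it also applies to the adjoints $T_t^*$ on $L^{p'}_m$. This proves (3.1).

For $0\ne u\in D(B)$, write $u=T_t(u-Bu/t)$ with $t=t_0\|u\|_{D(B)}/\|u\|$. Then (3.1) gives the Hardy inequality in (b).

### Step 2. Analyticity

The key local fact is a strict form of Kato's inequality.

**Lemma 6.** *Let $L$ be a uniformly elliptic nondivergence operator on a ball, with real bounded coefficients and continuous leading matrix $A$. Let $s>0$, and let $u,h\in W^{2,p}_{\rm loc}$ satisfy*
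$$u\not\equiv0,\qquad Lu=\pm isu,\qquad(s-L)h=s|u|,\qquad h\ge|u|.$$
*Then $g=h-|u|$ is continuous and strictly positive.*

*Proof.* By interior regularity [10, Chapter 9], $u,h\in W^{2,q}_{\rm loc}$ for all finite $q$. The strong maximum principle [10, Theorem 9.6] gives $h>0$.

Suppose $g(z_0)=0$. Then $u(z_0)\ne0$, so we can write $u=|u|e^{i\varphi}$ near $z_0$. Taking the real part of $e^{-i\varphi}Lu=\pm is|u|$ gives $L|u|=|u|A\nabla\varphi\cdot\nabla\varphi$. Hence
$$(s-L)g=L|u|=|u|\,A\nabla\varphi\cdot\nabla\varphi\ge0 .$$
By the strong maximum principle, $g=0$ near $z_0$. So $\varphi$ is constant there, and $L|u|=\pm is|u|$. This is impossible because $L$ is real. ∎

The series $R(\lambda)=\sum_k(N-\lambda)^kR(N)^{k+1}$ has positive coefficients. By Pringsheim's theorem it converges for $|N-\lambda|<N-t_0$, and it gives $|R(\lambda)f|\le R(N-|N-\lambda|)|f|$. Letting $N\to\infty$, we see that $R(\lambda)$ exists for $\operatorname{Re}\lambda>t_0$ and
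$$|R(\lambda)f|\le R(\operatorname{Re}\lambda)|f|.\tag{3.3}$$

Put $\lambda_0=2t_0$. Suppose that $\lambda R(\lambda)$ is unbounded on the line $\operatorname{Re}\lambda=\lambda_0$. Then there are sequences, whose index we suppress, with
$$t\to\infty,\qquad(\lambda_0\pm it-B)u=tf,\qquad\|u\|=1,\qquad\|f\|\to0.$$
For every $s>0$, (3.3) gives
$$|u|\le R(\lambda_0+s)(s|u|+t|f|).\tag{3.4}$$
Put $h=tR(\lambda_0+t)(|u|+|f|)$ and $g=h-|u|$. Then $g\ge0$ and $\|h\|\le C$.

**Claim.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, far enough along the sequence,*
$$1_{\{tV\ge\varepsilon\}}|u|\le C_\varepsilon g+e,\qquad\|e\|\le C\varepsilon .$$

*Proof.* Estimate (2.2) with $W=\min(\varepsilon,1/\omega)$ gives $\|u\|_{\{tV>1/\varepsilon\}}\le C(\varepsilon+\|f\|)$. It remains to consider the balls $U_j$ that meet $\{\varepsilon\le tV\le1/\varepsilon\}$. Call such a ball *good* if $\|u\|_{U_j}>0$ and
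$$\|u\|_{4U_j}+\|h\|_{4U_j}\le\varepsilon^{-1}\|u\|_{U_j},\qquad\|f\|_{4U_j}\le\|f\|^{1/2}\|u\|_{U_j}.$$
By bounded overlap, the norm of $u$ on the union of the other balls is at most $C(\varepsilon+\|f\|^{1/2})$. It therefore suffices to find $C_\varepsilon$ such that, eventually, every good ball satisfies
$$\|(|u|-C_\varepsilon g)_+\|_{U_j}\le\varepsilon\|u\|_{U_j}.\tag{3.5}$$

If there is no such constant, choose a subsequence and good balls on which (3.5) fails with constants tending to infinity. Rescale each ball to the unit ball. Divide $u,h,f$ by a common factor so that $u$ has $L^p$ norm one there.

The numbers $t/k_j$ stay in a compact subset of $(0,\infty)$, so we may assume $t/k_j\to s>0$. By interior estimates, $u$ and $h$ are bounded in $W^{2,p}(|\zeta|<3)$. Along a further subsequence they converge weakly in $W^{2,p}$ and strongly in $W^{1,p}$. The leading coefficients converge uniformly, the others converge weak\*, and $f\to0$.

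The limits satisfy the hypotheses of Lemma 6. So in the limit $|u|\le C'g$ on the unit ball, for some $C'$. Thus $(|u|-C'g)_+\to0$ in $L^p$ along the subsequence. Since $g\ge0$, this contradicts the failure of (3.5). ∎

We now average. Fix $N\ge2$, and put $s=t/N$ and $\mathcal M=sR(\lambda_0+s)$. Then $\mathcal M\ge0$ and $\|\mathcal M\|\le M$. We use three facts.

- By (3.4), $1\le\|\mathcal M|u|\|+o(1)$.
- By (3.1), $\|\mathcal M1_{\{tV<\varepsilon\}}\|\le C\varepsilon^\delta$, since eventually $\lambda_0+s\le t$.
- The resolvent identity gives $\mathcal M\,(tR(\lambda_0+t)-1)=s(\mathcal M-1)R(\lambda_0+t)$. Hence $\|\mathcal Mg\|\le C/N+o(1)$.

Together with the Claim, they yield
$$1\le C\varepsilon^\delta+C\varepsilon+CC_\varepsilon/N.$$
Choosing first $\varepsilon$ small and then $N$ large gives a contradiction.

So $\lambda R(\lambda)$ is bounded on $\operatorname{Re}\lambda=\lambda_0$. By (3.3) and the identity $R(\lambda+s)=(1-sR(\lambda+s))R(\lambda)$, it is bounded on $\operatorname{Re}\lambda\ge\lambda_0$. A Neumann series extends the bound to a sector $|\arg(\lambda-\lambda_0)|\le\vartheta$ with $\pi/2<\vartheta<3\pi/4$.

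### Step 3. The functional calculus

Let $\Gamma$ be the boundary of this sector. For $\lambda\in\Gamma$ and $t=|\lambda|\ge t_0$,
$$R(\lambda)=R(t)\big(1+(t-\lambda)R(\lambda)\big)=\big(1+(t-\lambda)R(\lambda)\big)R(t).$$
Thus (3.1) and (2.3) give $\|\omega^{-\delta}E(\lambda)\|+\|E(\lambda)\omega^{-\delta}\|\le C$. Let $\chi_i=1_{\{2^i\le\omega<2^{i+1}\}}$. Combining this with (2.4), we obtain
$$\|\chi_iE(\lambda)\chi_l\|\le C2^{-\delta\max(|i|,|l|)}\qquad(i,l\in\mathbb Z).$$
Put $\Theta(x)=\min(x,1/x)^{\delta/4}$ and $X'=L^{p'}_m$. Summing over $i$ and $l$ gives
$$|\langle E(\lambda)f,g\rangle|\le C\|\Theta(\omega)f\|_X\|\Theta(\omega)g\|_{X'}.$$
For $q=p$ and $q=p'$, the integral $\int_\Gamma\Theta(|\lambda|V(z))^q\,|d\lambda|/|\lambda|$ is bounded independently of $z$. Hölder's inequality and Fubini's theorem therefore give
$$\int_\Gamma|\langle E(\lambda)f,g\rangle|\frac{|d\lambda|}{|\lambda|}\le C\|f\|_X\|g\|_{X'}.\tag{3.6}$$

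Fix $\psi\in(\pi-\vartheta,\pi/2)$. Let $F$ be bounded and holomorphic on $|\arg\zeta|<\psi$, with polynomial decay at $0$ and $\infty$. Inserting $R=Q+E/\lambda$ in the Cauchy integral gives
$$F(\lambda_0-B)=\sum_j\phi_jF(\lambda_0+H_j)\phi_j+\frac1{2\pi i}\int_\Gamma F(\lambda_0-\lambda)E(\lambda)\frac{d\lambda}\lambda .$$
The sum has norm at most $C\|F\|_\infty$, by the calculus of $H$ and bounded overlap. The integral has the same bound by (3.6). Hence $B$ is regular, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Put $\delta=1-\sigma/(2-\alpha)>0$. We first show that for large $t$,
$$tR(t)1_{\{tV<\varepsilon\}}\le C\varepsilon^\delta\quad\text{a.e.}\qquad(0<\varepsilon<1).\tag{4.1}$$

Let $r=t^{-1/(2-\alpha)}<r_0/2$ and $\psi=(\rho/r)^\sigma$. For $0<\eta<1$, let $\Phi$ be smooth and convex, vanish near 0, and satisfy $\Phi'=1$ on $[\eta,\infty)$. Let $\chi$ be a cutoff equal to 1 on $[0,1]$ and supported in $[0,2)$. Put $\varphi=\chi(\rho/r)\Phi(\psi)$, so that $0\le\varphi\le2^\sigma$.

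On $\{\rho<r\}$,
$$P\varphi=\Phi'P\psi+\Phi''\rho^2A\nabla\psi\cdot\nabla\psi+b(\psi\Phi'-\Phi)\ge c_0\Phi'\psi .$$
Elsewhere $|\mathcal L\varphi|\le Ct$, uniformly in $\eta$. Hence
$$\mathcal L\varphi\ge c_0t\,(tV)^{-\delta}1_{\{\eta<\psi<1\}}-Ct.$$
If $\Omega$ is bounded, then $\varphi\in C_c^\infty(\Omega)$, and so $R(t)\mathcal L\varphi=tR(t)\varphi-\varphi\le2^\sigma$. Letting $\eta\to0$ gives (4.1). If $\Omega$ is unbounded, first multiply $\varphi$ by $\chi(|z|/N)$. The extra terms in $\mathcal L\varphi$ are bounded by $C_{\eta,t}/N$, and we let $N\to\infty$ before $\eta\to0$.

*Proof of (ii).* By interpolation, $tR(t)$ is uniformly bounded on $L^p_m$. By interior estimates, the equation $(t-\mathcal L)R(t)f=f$ extends to $f\in L^p_m$. So $R(t)$ is injective and is the resolvent of a realization. Interpolating (4.1) with the $L^q_m$ bound gives
$$\|tR(t)1_{\{tV<\varepsilon\}}\|_{L^p_m\to L^p_m}\le C\varepsilon^{\delta(1-q/p)}.$$
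Theorem 1 applies.

*Proof of (i).* Repeat Step 2 in the supremum norm, with (4.1) in place of (3.1). Only the Claim needs a new proof. It suffices to show that eventually $g\ge c_\varepsilon>0$ at all points where $tV\ge\varepsilon$ and $|u|\ge\varepsilon$.

If not, there are such points $z$ with $g(z)\to0$. Rescale around $z$ by the length $\frac1{10}d(z)(1+tV(z))^{-1/2}$. The rescaled spectral parameter is comparable to $tV(z)/(1+tV(z))$, so it stays in a compact subset of $(0,\infty)$. Interior $W^{2,p}$ estimates with $p>n$ give locally uniform limits of $u$ and $h$ along a subsequence. These satisfy the hypotheses of Lemma 6, with $|u(0)|\ge\varepsilon$ and $g(0)=0$. This is a contradiction. ∎

## 5. Proof of Theorem 3

Write $\|\cdot\|_*$ for the norm of $L^p(dz/\rho)$, so that $\|f\|=\|\rho^\mu f\|_*$. In this section $o(1)$ denotes a bounded function tending to zero at $\partial\Omega$. For $s\in C^\infty(\overline\Omega)$, differentiation gives
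$$P\rho^{-s}=(I(s)+o(1))\rho^{-s}.\tag{5.1}$$

### The a priori estimate

We use a weight that depends on the spectral parameter. For $t\ge N\ge1$ put
$$\omega=tV,\qquad \ell=\frac\omega{N+\omega},\qquad\sigma=1-\frac{\mu-\theta}{2-\alpha}\in[0,1),\qquad w=\rho^{\mu-2+\alpha}\ell^{\sigma}.$$
For fixed $t$ we have $w\asymp\rho^\theta$. Since $|\log\ell|\le C(1+|\log\rho|)$, we have, uniformly in $t\ge N\ge1$,
$$\rho\nabla\log w=\theta\nabla\rho+O(\ell)+o(1),\qquad\rho^2D^2\log w=-\theta\,\nabla\rho\otimes\nabla\rho+O(\ell)+o(1).$$
In particular $w$ is uniformly admissible.

Let $\tilde P$ be obtained from $P$ by replacing $A,v$ with smooth coefficients on $\overline\Omega$ within uniform distance $\eta$. Let $\tilde P^*$ be its formal adjoint with respect to $dz$. Put $h=1/w$ and $h^*=w/\rho$. The formulas above show that both $\tilde Ph/h$ and $\tilde P^*h^*/h^*$ equal
$$I(\theta)+O(\eta)+O(\ell)+o(1).$$
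Only the $o(1)$ term depends on derivatives of the smoothed coefficients.

On $\partial\Omega$ we have $I(\theta)\le-3c_0$ for some $c_0>0$. Take $\eta$ small, and take $N$ so large that the term $O(\ell)$ is at most $\omega/2$. As $t\to\infty$, $\omega\to\infty$ uniformly on compact sets. So for all large $t$,
$$\omega-\tilde Ph/h\ge c_0,\qquad\omega-\tilde P^*h^*/h^*\ge c_0\qquad\text{in }\Omega.$$

The function $(u,h)\mapsto|u|^ph^{1-p}$ is convex and homogeneous of degree one. Hence, for real $u\in C_c^\infty(\Omega)$, in the sense of distributions,
$$\tilde P(|u|^ph^{1-p})\ge p|u|^{p-2}u\,h^{1-p}\tilde Pu-(p-1)|u|^ph^{-p}\tilde Ph.$$
Test against $h^*$ and use $h^{1-p}h^*=w^p/\rho$. This gives
$$\int(\omega u-\tilde Pu)|u|^{p-2}u\,w^p\frac{dz}\rho\ge c_0\int|u|^pw^p\frac{dz}\rho .$$
By Hölder's inequality,
$$c_0\|wu\|_*\le\|w(\omega-P)u\|_*+C\eta\big(\|w\rho\nabla u\|_*+\|w\rho^2D^2u\|_*\big).$$
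The constant in (2.2) is independent of $\eta$ and $t$. Fixing $\eta$ small, we obtain for large $t$
$$\|w(1+\omega)u\|_*+\|w\rho\nabla u\|_*+\|w\rho^2D^2u\|_*\le C\|wV(t-\mathcal L)u\|_*.\tag{5.2}$$
Cutting off near the boundary and mollifying shows that $C_c^\infty(\Omega)$ is dense in $Y$. So (5.2) holds on $Y$.

### Existence and regularity

For small $\eta'>0$ and large $t$, (5.1) shows that $\rho^{\eta'-\theta}$ is a positive strict supersolution of $t-\mathcal L$. The comparison principle therefore holds on relatively compact subdomains.

Let $f\ge0$ be bounded with compact support. Solve $(t-\mathcal L)u=f$ with zero boundary values on a smooth exhaustion of $\Omega$. The solutions increase to a solution $u$ with $0\le u\le C\rho^{\eta'-\theta}$. Thus $\rho^\theta u\in L^p(dz/\rho)$, and $u\in Y$ by (2.2).

Together with (5.2), this shows that $t-\mathcal L$ maps $Y$ isomorphically onto $\{f:\|wVf\|_*<\infty\}$, with positive inverse. That space contains $X$. The construction by exhaustion does not depend on $\theta$.

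Finally, $wV=\rho^\mu\ell^\sigma\le\rho^\mu$ and $w(1+\omega)\asymp t\rho^\mu\ell^{\sigma-1}$. So (5.2) yields
$$\|\ell^{\sigma-1}T_tf\|\le C\|f\|.$$
Since $\max\sigma<1$, this gives both $\|T_t\|\le C$ and condition (a). Theorem 1 applies.

### Optimality

Suppose that some realization has a positive resolvent $R(t)$ for all large $t$. Let $\theta$ now be any smooth function with $s_1<\theta<s_2$ on $\partial\Omega$, and put $h=\rho^{-\theta}$. Fix $t$ so large that $(tV-P)h\ge c_0h$ in $\Omega$, with $c_0>0$.

*Suppose $\mu<s_1(z_0)$.* Choose a smooth $s$ with $s<s_1$ on $\partial\Omega$ and $s(z_0)>\mu$. By (5.1), $\rho^{-s}$ is a subsolution in a collar $\{\rho\le r\}$. Let $u=R(t)f$, where $0\le f\in C_c^\infty$ and $f\ne0$. By the strong maximum principle $u>0$, so $u\ge a\rho^{-s}$ on $\{\rho=r\}$ for some $a>0$. Since $\rho^{-s}=o(h)$, comparison gives $u+\varepsilon h\ge a\rho^{-s}$ in the collar for every $\varepsilon>0$. Hence $u\notin X$, a contradiction.

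*Suppose $\mu>s_2(z_0)+2-\alpha$.* We may choose $\theta$ with $\theta(z_0)>s_2(z_0)-\frac12$. Take constants
$$s_2(z_0)<s<s'<\min\big(\mu-2+\alpha,\ s_2(z_0)+\tfrac12\big).$$
Then $\rho^{-s'}/V\in X$. So $u=R(t)(\rho^{-s'}/V)\ge0$ solves $(tV-P)u=\rho^{-s'}$.

Take $0\le\phi\in C_c^\infty(\mathbb R^n)$ with $\phi(z_0)=1$. If its support is small enough, then on that support $\rho^{-s}$ is a subsolution and $s-1<\theta$. Consequently, for some constant $N$,
$$(tV-P)(\phi\rho^{-s})\le C\rho^{1-s}1_{\operatorname{supp}\phi}\le c_0Nh.$$
With $\chi$ as in Section 4, put $\psi_\varepsilon=(1-\chi(\rho/\varepsilon))\phi\rho^{-s}-Nh$. This function is negative near $\partial\Omega$, and
$$(tV-P)\psi_\varepsilon\le C\varepsilon^{-s}1_{\{\varepsilon\le\rho\le2\varepsilon\}}\le C\varepsilon^{s'-s}\rho^{-s'}.$$
By comparison, $\psi_\varepsilon\le C\varepsilon^{s'-s}u$. Letting $\varepsilon\to0$ gives $\phi\rho^{-s}\le N\rho^{-\theta}$. This is false near $z_0$, because $s>\theta(z_0)$. ∎

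## 6. Proof of Theorem 4

We solve the real resolvent problem in $X_1$, where freezing coefficients is possible. We then prove positivity and transfer the estimate to $X$.

Apply the one-dimensional Hardy inequality on segments transversal to $\partial\Omega$. For $\nu>0$, $k=1,2$ and small $r$, it gives
$$\|(\rho/r)^\nu u\|_{*,\{\rho<r\}}\le C\|(\rho/r)^\nu\rho^kD^ku\|_{*,\{\rho<Cr\}}+C\|u\|_{*,\{r/C<\rho<Cr\}}.\tag{6.1}$$

Call an operator *negligible* if it has the form
$$S=o(\rho^{\alpha+\beta-1})\cdot\nabla+O(\rho^{\alpha+\beta-1}).$$
Use (6.1) for $\nabla u$ with $k=1$ and $\nu=\mu_1+\alpha+\beta-1>0$. Use it for $u$ with $k=2$ and a slightly smaller $\nu$. Together with interior interpolation, this gives for every $\varepsilon>0$
$$\|Su\|_{X_1}\le\varepsilon\|u\|_{\mathcal W}+C_\varepsilon\|u\|_{X_1}.\tag{6.2}$$

### Solvability in $X_1$

The field $\tilde\xi=\sum_j\phi_j^2\,\xi(z_j)$ satisfies
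$$|\tilde\xi-\xi|+\rho|D\tilde\xi|+\rho^2|D^2\tilde\xi|=o(\rho^\beta).$$
For $z_0\in\partial\Omega$, let $\Pi$ be the orthogonal projection onto the tangent space at $z_0$, and set
$$x=\Pi(z-z_0-\rho\tilde\xi),\qquad y=\rho .$$
This is a $C^1$ boundary chart near $z_0$, with second derivatives $o(\rho^{\beta-1})$. In it $\xi\cdot\nabla=\partial_y+o(y^\beta)\cdot\nabla$. Up to a negligible operator,
$$\mathcal L=y^\alpha\operatorname{Tr}(\hat AD^2)+c\,y^{\alpha-1}\partial_y,\tag{6.3}$$
where $\hat A$ is continuous and its $yy$ entry is $\gamma$. By (6.1), for functions supported in the chart the $\mathcal W$ norm is equivalent to the norm of
$$W_{\mathcal N}=\{u: u,\ y^{\alpha/2}\nabla u,\ y^\alpha D^2u,\ y^{\alpha-1}\partial_yu\in L^p(\mathbb R^n_+,y^{p\mu_1-1}dx\,dy)\}.$$

The main theorem of [15] states that the operator (6.3), with constant coefficients and domain $W_{\mathcal N}$, generates a bounded analytic semigroup if $\alpha^-<\mu_1<c/\gamma+1-\alpha$. This condition holds at every $z_0$, since $\mu_1\in\mathcal I$. By a Neumann series, solvability and the estimate
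$$t\|u\|+\|u\|_{W_{\mathcal N}}\le C\|(t-\mathcal L_i)u\|\qquad(t\ge1)$$
hold in this half-space norm for any operator $\mathcal L_i$ of the form (6.3) whose coefficients are uniformly close enough to those at $z_0$.

Cover $\partial\Omega$ by finitely many charts so small that (6.3) agrees in each with such an $\mathcal L_i$. Cover the rest of $\Omega$ by interior balls, where (2.1) applies. In the boundary charts, choose cutoffs independent of $y$ near $y=0$. Normalize all cutoffs so that $\sum\chi_i^2=1$. Then
$$|\nabla\chi_i|\le C,\qquad|\xi\cdot\nabla\chi_i|+\rho|D^2\chi_i|\le C\rho^\beta.$$
So the $\chi_i$ preserve $\mathcal W$, and the commutators $[\mathcal L,\chi_i]$ are negligible.

By (6.2), $\sum\chi_i(t-\mathcal L_i)^{-1}\chi_i$ is a right inverse of $t-\mathcal L$ up to an error of norm at most $C(\varepsilon+C_\varepsilon/t)$. Applying the local estimates to $\chi_iu$ and absorbing the errors with (6.2) gives, for large $t$,
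$$t\|u\|_{X_1}+\|u\|_{\mathcal W}\le C\|(t-\mathcal L)u\|_{X_1}.\tag{6.4}$$
Thus $t-\mathcal L:\mathcal W\to X_1$ is bijective. Denote its inverse by $R(t)$.

### Positivity

Choose $\mu_2\in\mathcal I$ with $\mu_2<\min(\mu_1,2-\alpha)$. Then choose a large $q>\max(p,n)$ and a number $\sigma$ with
$$\max(0,1-\kappa)<\sigma<2-\alpha-\mu_2-n/q .$$
By Hölder's inequality, the space $\mathcal W$ for the parameters $(q,\mu_2)$ is contained in the one for $(p,\mu_1)$. So for large $t$ and bounded, compactly supported $f\le0$, the function $u=R(t)f$ lies in the smaller space.

Sobolev's inequality on Whitney balls gives $\partial_yu=o(y^{\sigma-1})$ in every chart. Hence $u\in C(\overline\Omega)$, and for $\varepsilon>0$ the function $u+\varepsilon\rho^\sigma$ is strictly increasing in $y$ near the boundary. Its maximum is therefore interior.

Since $\sigma>\max(0,1-\kappa)$, (5.1) gives $\mathcal L\rho^\sigma\ge-C$. Thus $(t-\mathcal L)(u+\varepsilon\rho^\sigma)\le C_t\varepsilon$. The maximum principle gives $u\le C_t\varepsilon/t$, and so $u\le0$. By density, $R(t)$ is positive.

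### Transfer to $X$

Let $r=t^{-1/(2-\alpha)}$, and choose $\nu$ with $\max(0,\mu_1-2+\alpha)<\nu<\mu$. On $\{\rho<Cr\}$,
$$(\rho/r)^\nu\rho^2\le Ct^{-1}(\rho/r)^{\mu_1}\rho^\alpha .$$
So for $u=R(t)f$, (6.1) and (6.4) give
$$t\|(\rho/r)^\nu u\|_{*,\{\rho<r\}}+t\|(\rho/r)^{\mu_1}u\|_*\le C\|(\rho/r)^{\mu_1}f\|_* .$$
In particular $\mathcal W\subset X$. Multiply by $r^\mu$ and use $0\le\mu_1-\mu<2-\alpha$. With $\omega=tV$ and $\delta=(\mu-\nu)/(2-\alpha)\in(0,1)$, we obtain
$$\|(1+\omega^{-\delta})tR(t)f\|\le C\|(1+\omega)f\|.$$

Lemma 5, applied in $X_1$, gives $R=Q-QK+RK^2$. By (2.3), the operators $K$, $(1+\omega)K^2$ and $(1+\omega^{-1})tQ$ are uniformly bounded on $X$. Therefore $\|(1+\omega^{-\delta})tR(t)\|_{X\to X}\le C$, and Theorem 1 applies. ∎

## 7. Two examples

### 7.1 Purely tangential singular drift

On $\mathbb R^n_+=\{(x,y):y>0\}$ take constant coefficients, $\alpha<1$, and
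$$\mathcal L=y^\alpha\operatorname{Tr}(AD^2)+y^{\alpha-1}v'\cdot\nabla_x,\qquad v'\ne0 .$$
This case is excluded from the oblique theory of [16]. We construct a reflecting realization that is regular for $0<\mu<1-\alpha$.

Let $(W^x,W^y)$ be Brownian motion with covariance $2A$. Let $Z$ be the reflection of $y+W^y$ at 0. With $F(y)=y\log y-y$, put
$$\Xi_s=x+W^x_s+\frac{v'}\gamma\Big(F(Z_s)-F(y)-\int_0^s\log Z\,dW^y\Big).$$
The stochastic integral exists because $\log^2y$ is locally integrable. The process $(\Xi,Z)$ is continuous and strong Markov, and spends no time on the boundary. By Itô's formula, its generator in $\{y>0\}$ is $y^{-\alpha}\mathcal L$. Its time change has the resolvent
$$R(t)f(x,y)=\mathbb E\int_0^\infty\exp\Big(-t\int_0^sZ_\tau^{-\alpha}d\tau\Big)Z_s^{-\alpha}f(\Xi_s,Z_s)\,ds .$$
By Itô's formula and the strong Markov property on interior balls, this is a Markovian resolvent for $\mathcal L$.

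Since $\Xi_s-x$ does not depend on $x$, Minkowski's inequality gives
$$\|R(t)f(\cdot,y)\|_{L^q_x}\le R_0(t)\big(\|f\|_{L^q_x}\big)(y).$$
Here $R_0$ is the Neumann resolvent of $\gamma y^\alpha D_{yy}$. By [15, Theorem 2.1], $tR_0(t)$ is uniformly bounded on $L^q_m$ when $0<(m+1)/q<1-\alpha$. Take $q<p$ close to $p$. Theorem 2 then gives regularity in $L^p_m$.

### 7.2 Trapping can destroy analyticity

Let $\mathcal L=d^2/dx^2$. Take $N\ge3$ disjoint intervals, each identified with $(0,l)$, where $Nl\le1$. Impose
$$u_j'(0)=0,\qquad u_j'(l)=N^2l\,\big(u_{j+1}(0)-u_j(l)\big),\qquad j\in\mathbb Z/N\mathbb Z .$$
By the Beurling–Deny–Ouhabaz criterion [11], these conditions define a Markov semigroup. Integration by parts shows that it has the invariant density $1+N^2l(l-x)\in[1,2]$. So its norm on every $L^p$ is at most 2.

Let $\zeta=e^{2\pi i/N}$. Then $u_j=\zeta^j\cosh kx$ is an eigenfunction with eigenvalue $k^2$ whenever
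$$k\sinh kl=N^2l(\zeta-\cosh kl).$$
As $l\to0$, one such eigenvalue tends to $N^2(\zeta-1)=2\pi iN+O(1)$.

Choose $l=l_N$ small and take the direct sum over $N$. This is a realization of $d^2/dx^2$ on a bounded open subset of $\mathbb R$. It generates a bounded Markov $C_0$-semigroup on $L^p$ with eigenvalues $2\pi iN+O(1)$, so the semigroup is not analytic. Hence neither condition (a) in Theorem 1 nor condition (1.1) in Theorem 2 can be omitted.
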